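\documentclass{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\F}{\mathbf F}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\rec}{\operatorname{rec}}
\newcommand{\ps}{\mathrm{ps}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}

\title[A shorter proof of Luo's finiteness theorem]
{On Odd Galois Representations with Finite Inertia: a Shorter Proof of Luo's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
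\subjclass[2020]{Primary 11F80; Secondary 11R37}
\keywords{Boston's conjecture, unramified Fontaine--Mazur conjecture, pseudodeformation rings}

\begin{document}
\begin{abstract}
Let $p$ be an odd prime. Consider an odd, finitely ramified, two-dimensional representation of $G_\Q$ over a complete Noetherian local ring with finite residue field of characteristic $p$. Luo recently proved that its image is finite whenever the image of inertia at $p$ is finite, subject to an extra condition when $p=3$. We give a shorter proof of the full theorem from the same modularity results. The proof checks one identity: modulo nilpotents, the kernel of the residual representation acts by commuting matrices. This replaces the finite generation, specialization and finite-trace results used in the original argument.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Odd representations with finite inertia}
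Fix a prime $p$. Following \cite{Luo}, we use the name \emph{pro-$p$ ring} for a commutative local ring that is complete and Noetherian and whose residue field is a finite extension of $\F_p$. If $S$ is a finite set of places of a number field $K$, then $G_{K,S}$ is the largest quotient of the absolute Galois group $G_K$ that is unramified outside $S$. Boston \cite[Conjecture~2]{Boston99} proposed that the unramified Fontaine--Mazur conjecture \cite[Conjecture~5a]{FM95} should hold over all such rings.

\begin{conjecture}\label{conj:boston}
If $A$ is a pro-$p$ ring and no place in $S$ divides $p$, then the image of any continuous homomorphism $G_{K,S}\to\GL_n(A)$ is finite.
\end{conjecture}

For odd two-dimensional representations, cases were obtained by Calegari and Geraghty \cite[Corollary~1.6]{CG18} over $\Q$, and by Allen and Calegari \cite[Corollary~3]{AC14} over totally real fields. Both results restrict the residual representation. Using the work of Zhang \cite{Zhang26}, Luo \cite{Luo} removed these restrictions over $\Q$.

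A representation $\rho:G_\Q\to\GL_2(A)$ is \emph{odd} if complex conjugation has determinant $-1$, and \emph{finitely ramified} if it ramifies at only finitely many primes. Its residual representation is denoted by $\bar\rho$. Let $I_p\subset G_{\Q_p}\subset G_\Q$ be inertia and decomposition groups at $p$, and let $\omega$ be the cyclotomic character of $G_{\Q_p}$ modulo $p$. Our purpose is to reprove \cite[Theorem~1.2]{Luo}.

\begin{theorem}[Luo]\label{thm:main}
Let $p$ be odd and let $A$ be a pro-$p$ ring. Let $\rho:G_\Q\to\GL_2(A)$ be continuous, odd and finitely ramified, with $\rho(I_p)$ finite. Assume one of the following:
\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\item $p>3$;
\item the characteristic of $A$ is positive;
\item $p=3$, and $G_{\Q_3}$ preserves a free direct summand of $A^2$ of rank one;
\item $p=3$, and the semisimplification $\tau$ of $\bar\rho|_{G_{\Q_3}}$ over $\overline\F_3$ satisfies $\tau\not\simeq\tau\otimes\omega$.
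\end{enumerate}
Then $\rho(G_\Q)$ is finite.
\end{theorem}

Finiteness is awkward to test on specializations of $A$, because their images have no common bound a priori. Commutativity is an equation, so its failure modulo nilpotents can be seen on a single specialization. We therefore prove that
\begin{equation}\label{eq:goal}
\rho(\ker\bar\rho)\text{ is abelian modulo the nilradical of }A.
\end{equation}
If \eqref{eq:goal} fails, then it fails over a domain of characteristic $p$ or over an order in a $p$-adic field. In the first case, finiteness of deformation rings makes the trace constant on $\ker\bar\rho$, so this group acts by unitriangular matrices. In the second, weight-one modularity makes $\rho(\ker\bar\rho)$ a finite $p$-group, and such a group has no irreducible representation of degree two. In both cases the group is abelian after all. Class field theory then turns \eqref{eq:goal} into finiteness.

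As in \cite{Luo}, one obtains the odd two-dimensional case of Conjecture~\ref{conj:boston} over $\Q$.

\begin{corollary}[Luo]\label{cor:boston}
Let $p$ be odd, let $A$ be a pro-$p$ ring, and let $S$ be a finite set of places of $\Q$ with $\infty\in S$ and $p\notin S$. Then any continuous odd $\rho:G_{\Q,S}\to\GL_2(A)$ factors through a finite group.
\end{corollary}

\subsection{Comparison with earlier work}
To our knowledge, Luo's is the only earlier proof of Theorem~\ref{thm:main}. It combines modularity results with four statements from his previous work:
\begin{itemize}
\item topological finite generation of the image \cite[Theorem~2.3]{Luo26};
\item a specialization theorem producing a nilpotent subgroup of finite index \cite[proof of Theorem~3.9]{Luo26};
\item a finiteness criterion for representations whose eigenvalues are roots of unity \cite[Proposition~3.1.2]{LuoThesis};
\item finiteness of virtually solvable images \cite[Theorem~2.4]{Luo26}.
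\end{itemize}
Working with \eqref{eq:goal} makes the first three unnecessary. What we need of the fourth is proved in one paragraph (Lemma~\ref{lem:cft}), without finite generation. In characteristic $p$ we argue over an arbitrary domain, with no passage to local fields or lattices. No lemma of \cite{Luo} is assumed.

We do not simplify the modularity results. The theorems of Pan, Pilloni--Stroh and Zhang recalled in Section~\ref{sec:inputs} are the ones quoted in \cite{Luo}, and we quote them too. In particular, both proofs depend on the preprint \cite{Zhang26}. Some input of this depth is unavoidable: for $p\geq5$ and $A$ the ring of integers of a $p$-adic field, Theorem~\ref{thm:main} is the finite-inertia case of the weight-one Fontaine--Mazur conjecture.

\subsection{Organization and notation}
Section~\ref{sec:inputs} contains the class field theory lemma and the quoted theorems. Section~\ref{sec:proof} contains the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:boston}.

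From now on $p$ is odd, and representations and characters are continuous. The maximal ideal of $A$ is $\fm$ and its residue field is $k$. Recall that $1+M_n(\fm)$ is a pro-$p$ group. We write $I_v$ for an inertia group at a finite place $v$, and $\rec$ for the reciprocity map of $\Q_p$.

\section{Arithmetic inputs}\label{sec:inputs}

\begin{lemma}\label{lem:cft}
Let $K$ be a number field, let $A$ be a pro-$p$ ring, and let $\rho:G_K\to\GL_n(A)$ be finitely ramified, with $\rho(I_v)$ finite for all $v\mid p$. If $\Gamma=\rho(G_K)$ is solvable, then it is finite.
\end{lemma}

\begin{proof}
We induct on the derived length of $\Gamma$, the case $\Gamma=1$ being clear. After a finite extension of $K$, we may assume that $\Gamma$ is pro-$p$. Let $\Gamma'$ be the closure of its commutator subgroup. Then $\Gamma/\Gamma'$ is the Galois group of a finitely ramified abelian pro-$p$ extension of $K$. Its inertia groups above $p$ are finite by hypothesis. Its inertia group at $v\nmid p$ is a pro-$p$ quotient of $\mathcal O_{K_v}^\times$, so is finite too. The inertia groups thus generate a finite subgroup, and the quotient by this subgroup is a quotient of the class group of $K$. Hence $\Gamma'$ is open in $\Gamma$, and $\Gamma'=\rho(G_{K'})$ for a finite extension $K'/K$. A subgroup and its closure have the same derived length, so the induction hypothesis applies to $\Gamma'$.
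\end{proof}

The next three theorems are quoted from the literature; our references follow \cite[Section~2]{Luo}. For the first, note that a $p$-adic representation with finite inertia at $p$ is de Rham with all Hodge--Tate weights zero.

\begin{theorem}[Zhang, Pilloni--Stroh]\label{thm:weight-one}
Let $r:G_\Q\to\GL_2(\overline\Q_p)$ be irreducible, odd and finitely ramified, with $r(I_p)$ finite. Let $\bar r$ be its semisimplified reduction over $\overline\F_p$. The image of $r$ is finite in each of these cases:
\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}
\item $p\geq5$ \cite[Theorem~1.2.2]{Zhang26};
\item $p=3$ and $r|_{G_{\Q_3}}$ is reducible \cite[Theorems~5.4.1 and~A.5.3]{Zhang26};
\item $p=3$ and $\bar r=\bar\chi_1\oplus\bar\chi_2$ with $(\bar\chi_1/\bar\chi_2)|_{G_{\Q_3}}\neq\omega$ \cite[Theorem~5.4.1]{Zhang26};
\item $p=3$ and $\bar r|_{G_{\Q(\zeta_3)}}$ is irreducible \cite[Theorem~0.2 and Corollary~2.2.3]{PS16}.
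\end{enumerate}
\end{theorem}

Now let $k$ be a finite field of characteristic $p$, let $\Sigma$ be a finite set of places containing $p$ and $\infty$, and let $\bar\rho:G_{\Q,\Sigma}\to\GL_2(k)$ be odd. Let $\chi$ be the Teichm\"uller lift of $\det\bar\rho$ to $W(k)$. A \emph{pseudodeformation} to a pro-$p$ ring $B$ with residue field $k$ is a continuous lift $T:G_{\Q,\Sigma}\to B$ of $\tr\bar\rho$ such that
\[
T(1)=2,\qquad T(gh)=T(hg),\qquad T(g)T(h)=T(gh)+\chi(h)T(gh^{-1}).
\]
The trace of any lift of $\bar\rho$ with determinant $\chi$ is an example. We extend $T$ linearly to the group algebra. Let $R^{\ps}$ be the universal pseudodeformation ring, and let $R_p^{\ps}$ be its analogue for $\bar\rho|_{G_{\Q_p}}$.

\begin{theorem}[Zhang {\cite[Theorem~1.2.9]{Zhang26}}]\label{thm:local-global}
Restriction to $G_{\Q_p}$ makes $R^{\ps}$ a finite $R_p^{\ps}$-module.
\end{theorem}

Given a character $\bar\psi:G_{\Q_p}\to k^\times$, let $R^{\ord}$ be the ring classifying the following pairs $(T,\psi)$. Here $T$ is a pseudodeformation, $\psi:G_{\Q_p}\to B^\times$ is a character lifting $\bar\psi$, and, with $\psi'=\chi\psi^{-1}$,
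\begin{equation}\label{eq:ordinary}
T|_{G_{\Q_p}}=\psi+\psi',\qquad
T\bigl((\sigma-\psi(\sigma))(\sigma'-\psi'(\sigma'))h\bigr)=0
\end{equation}
for all $\sigma,\sigma'\in G_{\Q_p}$ and $h\in G_{\Q,\Sigma}$. The universal character $\psi\circ\rec$ makes $R^{\ord}$ an algebra over $\Lambda=W(k)[[1+p\Z_p]]$.

\begin{theorem}[Pan, Zhang]\label{thm:ordinary}
The ring $R^{\ord}$ is a finite $\Lambda$-module if either
\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}
\item $\tr\bar\rho=1+\det\bar\rho$ and $\bar\psi=1$; or
\item $\bar\rho$ is absolutely irreducible and $G_{\Q_p}$ acts by $\bar\psi$ on a line of $k^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Case (a) is \cite[Theorems~5.1.1(1) and~6.1.1(1)]{Pan22}, restated in \cite[Theorems~4.1.1(1) and~4.1.2(1)]{Zhang26}. When $\det\bar\rho$ is nontrivial on $G_{\Q_p}$, the second equation of \eqref{eq:ordinary} is not imposed there, so our ring is a quotient of Pan's.

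In case (b), $T$ is the trace of a unique deformation $r$ \cite{Nyssen96,Rouquier96}, whose image spans $M_2(B)$. The second equation of \eqref{eq:ordinary} then says that $(r(\sigma)-\psi(\sigma))(r(\sigma')-\psi'(\sigma'))=0$. Thus $R^{\ord}$ is the ring of \cite[Theorem~A.3.1]{Zhang26}.
\end{proof}

\section{Proof of Theorem 1.2 and Corollary 1.3}\label{sec:proof}

Let $\rho:G_\Q\to\GL_2(A)$ be odd and finitely ramified, with $\rho(I_p)$ finite. Choose $\Sigma$ as above so that $\rho$ factors through $G_{\Q,\Sigma}$. Put $H=\ker\bar\rho$. This is an open subgroup of $G_\Q$, and $\rho(H)$ is pro-$p$.

\begin{proposition}\label{prop:char-p}
If $A$ is a domain of characteristic $p$, then $\rho(H)$ is abelian.
\end{proposition}

\begin{proof}
Let $\phi\in G_{\Q_p}$ lift Frobenius. A domain finite over $A$ is again a pro-$p$ ring, so we may assume that $A$ contains the eigenvalues of $\rho(\phi)$ and of all elements of $\rho(I_p)$. The Teichm\"uller map identifies $k$ with the set of elements of $A$ that are algebraic over $\F_p$. By Lemma~\ref{lem:cft}, $\det\rho$ has finite order. It is therefore $k$-valued, and equals the image of $\chi$.

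We claim that $\tr\rho$ is also $k$-valued. It is enough to show that its values lie in a finite subring of $A$. Some power $z=\rho(\phi)^m$, with $m\geq1$, acts trivially by conjugation on the finite group $\rho(I_p)$. Then $z$ is central in $\rho(G_{\Q_p})$.

\emph{Suppose that $z$ is scalar.} Then $z^2=\det z$ has finite order, so $\rho(G_{\Q_p})$ is finite. The traces of its elements are algebraic over $\F_p$, and so lie in $k$. Hence the map $R^{\ps}\to A$ classifying $\tr\rho$ sends $R_p^{\ps}$ into $k$. By Theorem~\ref{thm:local-global} its image is finite, which proves the claim in this case.

\emph{Suppose that $z$ is not scalar.} Let $v\in A^2$ be an eigenvector of $z$. The corresponding eigenspace over $\Frac A$ is a line, and $G_{\Q_p}$ preserves it. The compact module $Av\simeq A$ is stable under $I_p$ and $\phi^{\pm1}$, hence under $G_{\Q_p}$. So $G_{\Q_p}$ acts on the line by a continuous character $\psi$ with values in $A^\times$, and on the quotient by $\psi'=\chi\psi^{-1}$. It follows that $\tr\rho=\psi+\psi'$ on $G_{\Q_p}$ and that
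\begin{equation}\label{eq:matrix}
(\rho(\sigma)-\psi(\sigma))(\rho(\sigma')-\psi'(\sigma'))=0
\qquad(\sigma,\sigma'\in G_{\Q_p}).
\end{equation}
Thus $(\tr\rho,\psi)$ satisfies \eqref{eq:ordinary}.

We check the residual hypothesis of Theorem~\ref{thm:ordinary}. By \eqref{eq:matrix}, $G_{\Q_p}$ acts by $\bar\psi$ on every column of $\bar\rho(\sigma')-\bar\psi'(\sigma')$. If all these columns vanish, it acts on $k^2$ by the scalar $\bar\psi'$, which then equals $\bar\psi$. Either way it acts by $\bar\psi$ on a line, so (b) holds if $\bar\rho$ is absolutely irreducible. Otherwise $\bar\rho$ has a stable line over $\bar k$. This is an eigenline of complex conjugation, so it is defined over $k$. The two constituents of $\bar\rho$ are then $k$-valued, and one of them restricts to $\bar\psi$. Twisting $\rho$ by its inverse affects neither the hypotheses nor the claim, and puts us in case (a).

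The finite group $\psi(I_p)$ lies in $k^\times$, so $\psi\circ\rec$ is trivial on the pro-$p$ group $1+p\Z_p$. Hence the map $R^{\ord}\to A$ classifying $(\tr\rho,\psi)$ sends $\Lambda$ into $k$. By Theorem~\ref{thm:ordinary} its image is finite. This completes the proof of the claim.

Every element of $\rho(H)$ now has trace $2$ and determinant $1$, since these equalities hold modulo $\fm$ and both sides lie in $k$. If $1\neq g\in\rho(H)$, choose a basis over $\Frac A$ in which $g=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. The lower left entry of any $h\in\rho(H)$ is $\tr(gh)-\tr(h)=0$. So $\rho(H)$ lies in the abelian group of upper unitriangular matrices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The nilradical $\fn$ of $A$ is a nilpotent ideal, so $1+M_2(\fn)$ is a nilpotent group. Thus \eqref{eq:goal} implies that $\rho(H)$ is solvable, and then $\rho(H)$ is finite by Lemma~\ref{lem:cft}. As $H$ is open, it suffices to prove \eqref{eq:goal}.

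Suppose that, for some $g,h\in H$, an entry $a$ of $\rho(gh)-\rho(hg)$ is not nilpotent. Choose a prime ideal maximal among those not containing $a$, and replace $A$ by the quotient. This changes neither $\bar\rho$ nor $H$, and it preserves each of (i)--(iv). Now $A$ is a domain, $a\neq0$, and $a$ lies in every nonzero prime. By Proposition~\ref{prop:char-p}, $A$ has characteristic zero. In particular (ii) does not hold.

The primes of height one are minimal over $(a)$, so there are finitely many of them. They cover $\fm$ by the principal ideal theorem, so $\fm$ is one of them by prime avoidance. Hence $A/pA$ is finite, and $A$ is a finite $\Z_p$-module by completeness. Embedding $A$ in $\overline\Q_p$, we regard $\rho$ as a $p$-adic representation $r$.

The image of $r$ is finite. If $r$ is reducible, this follows from Lemma~\ref{lem:cft}. If $r$ is irreducible, we apply Theorem~\ref{thm:weight-one}: hypothesis (i) gives (a), hypothesis (iii) gives (b), and hypothesis (iv) gives (c) or (d). To see the last implication, suppose that $p=3$ and that (c) and (d) both fail. Then $\bar r$ is either a sum of two characters with local ratio $\omega=\omega^{-1}$, or is induced from $\Q(\zeta_3)$. In both cases $\tau\simeq\tau\otimes\omega$.

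So $\rho(H)$ is a finite $p$-subgroup of $\GL_2(\overline\Q_p)$. Its irreducible representations have degrees that are powers of $p>2$, so it acts on $\overline\Q_p^{\,2}$ by a sum of two characters. It is therefore abelian, which contradicts $a\neq0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:boston}]
Here $\rho(I_p)=1$. If $p>3$, then (i) holds. If $p=3$, then $\tau$ is unramified and $\tau\otimes\omega$ is ramified, so (iv) holds.
\end{proof}

\begin{remark}
Conditions (i)--(iv) were used only to see that the single representation $r$ has finite image. The theorem therefore also holds when $p=3$ and $\rho(G_{\Q_3})$ is abelian, by Theorem~\ref{thm:weight-one}(b). This covers case (v) of \cite[Corollary~1.4]{Luo}.
\end{remark}

\section*{Acknowledgments}
Theorem~\ref{thm:main} and the choice of arithmetic inputs are due to Luo. The claim about traces in Proposition~\ref{prop:char-p} adapts his Lemma~3.2 and Proposition~3.3, including the use of a central power of Frobenius, and the residual check at $p=3$ is his Lemma~2.3 \cite{Luo}. The idea of studying Conjecture~\ref{conj:boston} through one-dimensional quotients of $A$ appears in \cite{Luo26}. Controlling unramified deformations by ordinary ones goes back to Allen and Calegari \cite{AC14}. Class field theory is used to handle nilpotents there and in \cite[Lemma~4.14]{CG18}. The prime avoidance step is a classical argument of Artin and Tate \cite{AT51}.

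\section*{AI use statement}
This note was written by an AI system.

\end{document}
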